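# Interaction potentials in multi-time Dirac equations: a classification for every particle number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deckert and Nickel proved that a solvable two-particle multi-time Dirac system with interacting potentials cannot be Poincaré invariant. We treat every particle number $N$ and locally square-integrable potentials with arbitrary spin coupling. On $\mathbb R^{4N}$ we classify all consistent systems and show that none is interacting, with no symmetry assumption. On spacelike configurations, consistency excludes interacting $C^1$ potentials exactly when $N\le3$. For every $N$, it excludes them if the potentials are invariant under time translations alone, or under Lorentz transformations alone. We also list all Poincaré invariant consistent systems.

## 1. Setting and results

Let $N\ge2$ and let $\mathbb M=\mathbb R^4$ be Minkowski space, with signature $(+,-,-,-)$. Let $\Omega$ be either $\mathbb M^N$ or the set $\mathscr S$ of configurations $x=(x_1,\dots,x_N)$, $x_k=(t_k,\mathbf x_k)$, whose points are pairwise spacelike. We study

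$$L_k\psi=0,\qquad L_k=i\alpha_k^\mu\partial_{k\mu}-W_k,\qquad W_k=m_k\beta_k+V_k(x),\qquad k=1,\dots,N. \tag{1}$$

Here $\psi:\Omega\to(\mathbb C^4)^{\otimes N}$, $\beta=\gamma^0$, $\alpha^\mu=\gamma^0\gamma^\mu$, and the subscript on these matrices indicates the tensor factor. The potentials $V_k$ are Hermitian $4^N\times4^N$ matrices with entries in $L^2_{\rm loc}(\Omega)$. Coulomb singularities are therefore allowed.

A *gauge transformation* is a unitary matrix function $U\in H^1_{\rm loc}(\Omega)$ such that the operators $UL_kU^{-1}$ again have the form (1). The system is called

- *consistent* if $[L_j,L_k]v=0$ as a distribution for all test functions $v$ on $\Omega$ and all $j,k$;
- *solvable* if every $\varphi\in C_c^\infty(\Omega\cap\{t_1=\dots=t_N=0\})$ is the initial value of a solution in $C^2(\Omega)$;
- *non-interacting*, as in [DN], if after a gauge transformation each $V_k$ depends only on $x_k$, and *interacting* otherwise;
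- *decoupled* if, in addition, each $V_k$ then acts only on the $k$-th tensor factor.

A proper orthochronous Poincaré transformation $g$, with spinor matrix $S$, acts on all points of a configuration simultaneously. The system is *invariant* under $g$ if
$$\beta_kV_k(gx)=S^{\otimes N}\beta_kV_k(x)(S^{\otimes N})^{-1}.$$
In [DN] this condition is written without $\beta_k$. The two versions agree for translations, which is all we need for the comparison with that paper.

### Previous results

Petrat and Tumulka [PT] proved that consistent smooth potentials are non-interacting if each $V_k$ acts only on the $k$-th spin factor. They conjectured that the restriction on spin is unnecessary.

Deckert and Nickel [DN, Theorem 2.2] allowed arbitrary spin coupling. They proved, on both domains, that for $N=2$ a solvable Poincaré invariant system with $C^1$ potentials is non-interacting. They expected the same for all $N$. The survey [LPT] also states the expectation that such results extend to singular potentials. I know of no stronger results.

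Lemma 2.5 of [DN] proposes a counterexample to the conjecture. With $z=x_2-x_1$, it is
$$W_1=\gamma_1^\mu C_\mu e^{2i\gamma_1^5c_\nu z^\nu},\qquad W_2=m_2\beta_2+\gamma_1^5\alpha_2^\nu c_\nu .$$
This system is in fact decoupled. The gauge transformation $U=e^{i\gamma_1^5c_\nu z^\nu}$ satisfies $U\gamma_1^\mu=\gamma_1^\mu U^{-1}$, so it gives
$$\widetilde W_1=\gamma_1^\mu C_\mu+\gamma_1^5\alpha_1^\mu c_\mu,\qquad \widetilde W_2=m_2\beta_2 .$$
Thus that example does not decide the conjecture.

### New results

**Theorem 1 (the Petrat–Tumulka conjecture for Dirac particles).**

(a) On $\mathbb M^N$, for every $N$, every consistent system is non-interacting.

(b) On $\mathscr S$, for $N=2,3$, every consistent system with $C^1$ potentials is non-interacting.

(c) On $\mathscr S$, for every $N\ge4$, there is a consistent interacting system with smooth bounded potentials.

(d) On $\mathscr S$, for every $N$, a consistent system is non-interacting if it is invariant under one nontrivial one-parameter group of translations, or under the Lorentz group.

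Let $Q=\{\pm1\}^N$ be the cube of chiralities, and put $P_s=\prod_k\frac12(1+s_k\gamma_k^5)$ for $s\in Q$. A *face* $C$ of $Q$ is obtained by fixing the coordinates outside a set $I(C)\subset\{1,\dots,N\}$. Put $P_C=\sum_{s\in C}P_s$. A *normal form* is a system

$$W_k=\sum_{C\in\mathcal F}P_C\,w_k^C(x_k), \tag{2}$$

where $\mathcal F$ is a partition of $Q$ into faces. Each $w_k^C$ is a Hermitian $4\times4$ matrix function acting on the $k$-th factor, and it commutes with $\gamma_k^5$ if $k\notin I(C)$. Such a system is a direct sum of systems of independent Dirac and Weyl particles in external fields, so it is consistent.

**Theorem 2 (classification).** Let $N\ge2$.

(a) A system on $\mathbb M^N$ is consistent if and only if it is gauge equivalent to a normal form.

(b) The same holds on $\mathscr S$ for potentials that are real analytic, or invariant under one spacelike translation.

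(c) Suppose that, for each $k$ and each nonempty open $O\subset\mathbb M$, the operator norm satisfies $\|V_k\|<m_k$ on a subset of $\{x\in\Omega:x_k\in O\}$ of positive measure. If the system is consistent, it is decoupled.

(d) On either domain, the consistent Poincaré invariant systems are exactly the transforms, by $U=\sum_se^{i\theta_s}P_s$ with Poincaré invariant $\theta_s$, of the systems
$$W_k=\sum_{C\in\mathcal F}m_k^C\beta_kP_C .$$
Here $\mathcal F$ is a partition into faces, and the constants satisfy $m_k^C>0$ for $k\in I(C)$ and $m_k^C=0$ otherwise.

Part (c) covers massive particles with potentials that decay when the other particles are far away. Part (d) includes systems that are non-interacting but not decoupled, such as $W_1=0$, $W_2=(2+\gamma_1^5)\beta_2$.

In Theorems 1(a), 1(d) and 2, potentials of class $C^r$, $r\ge1$, give gauge transformations of class $C^{r+1}$. In Theorem 1(b) the gauge transformation is locally Lipschitz.

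Solvability immediately gives consistency at the initial times only. The next theorem gives it everywhere.

**Theorem 3.** (a) A solvable system with $C^1$ potentials is consistent in each of these cases:

1. $\Omega=\mathbb M^N$;
2. $\Omega=\mathscr S$, $N=2$, and the system is invariant under time translations;
3. $\Omega=\mathscr S$ and the potentials are smooth on $\mathscr S$;
4. $\Omega=\mathscr S$ and the solutions can be chosen with $\sup_{t\in\mathbb R^N}\|(\mathbf 1_K\psi)(t,\cdot)\|_{L^2}\le C_K\|\varphi\|_{L^2}$ for every compact $K\subset\mathscr S$.

(b) A system on $\mathbb M^N$ with $L^2_{\rm loc}$ potentials is consistent if there is a strongly continuous family of unitaries $\mathcal U(t)$, $t\in\mathbb R^N$, such that $\mathcal U(t)\varphi$ is a distributional solution for every $\varphi\in L^2(\mathbb R^{3N})$.

Theorems 1 and 3 contain the theorem of [DN]. On $\mathbb M^N$ they remove both its symmetry hypothesis and its restriction on $N$. On $\mathscr S$ they replace Poincaré invariance by time-translation invariance, and in cases 3 and 4 they cover every $N$. I do not prove that solvability implies consistency for merely $C^1$ potentials on $\mathscr S$ outside the listed cases.

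## 2. Consistency as equations on a cube

We use two facts about $\Omega$.

First, $\Omega$ is connected and simply connected. Indeed, scaling all times to zero is a deformation retraction of $\mathscr S$ onto the complement in $\mathbb R^{3N}$ of finitely many subspaces of codimension three.

Second, the coordinates $(x_k,(x_j-x_k)_{j\ne k})$ identify $\Omega$ with the product of $\mathbb M$ and a connected open set. Let $d_j$ denote the exterior derivative in $x_j$. It follows that:

**(F)** A distribution $u$ on $\Omega$ with $d_ju=0$ for all $j\ne k$ depends only on $x_k$.

We work in the chiral representation $\mathbb C^4=\mathbb C^2\oplus\mathbb C^2$. There $\alpha^\mu=\sigma_+^\mu\oplus\sigma_-^\mu$ with $\sigma_\pm^\mu=(1,\pm\boldsymbol\sigma)$, and $\beta$ exchanges the summands. A wave function has components $\psi_s\in(\mathbb C^2)^{\otimes N}$ for $s\in Q$. Write $s^k$ for $s$ with its $k$-th sign reversed.

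**Lemma 4.** The system is consistent if and only if the following two conditions hold.

First,
$$(W_k\psi)_s=A^s_{k\mu}\sigma^\mu_{s_k}\psi_s+M_k^s\psi_{s^k}. \tag{3}$$
Here the functions $A^s_{k\mu}$ are real, the $2\times2$ matrices $\sigma^\mu_{s_k}$ and $M_k^s(x)$ act on the $k$-th factor, and $M_k^{s^k}=(M_k^s)^*$.

Second, with $A_k^s=A^s_{k\mu}dx_k^\mu$, for all $s$ and all $j\ne k$,

$$\partial_{j\mu}A^s_{k\nu}=\partial_{k\nu}A^s_{j\mu}, \tag{C1}$$
$$i\,d_jM_k^s=(A_j^s-A_j^{s^k})M_k^s, \tag{C2}$$
$$M_j^s\otimes M_k^{s^j}=M_j^{s^k}\otimes M_k^s. \tag{C3}$$

The first condition is the observation of [DN, Theorem 2.4]. For $N=2$, the equations are a chiral form of the component equations in [DN, Section 4.2].

*Proof.* As an operator with distributional coefficients,

$$[L_j,L_k]=-i[\alpha_j^\mu,W_k]\partial_{j\mu}+i[\alpha_k^\mu,W_j]\partial_{k\mu}-i\alpha_j^\mu(\partial_{j\mu}W_k)+i\alpha_k^\mu(\partial_{k\mu}W_j)+[W_j,W_k]. \tag{4}$$

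Test on functions that are constant, and then linear, on a given small ball. This shows that consistency means $[\alpha_j^\mu,W_k]=0$ for $j\ne k$, together with

$$i\alpha_j^\mu\partial_{j\mu}W_k-i\alpha_k^\mu\partial_{k\mu}W_j=[W_j,W_k]. \tag{5}$$

The commutant of the $\alpha^\mu$ is spanned by the two chiral projections. For either sign, the $\sigma_\pm^\mu$ form a real basis of the Hermitian $2\times2$ matrices. So the commutation conditions are equivalent to (3).

Insert (3) into (5) and use the linear independence of the $\sigma^\mu_\pm$. The block $(s,s)$ is (C1). The block $(s,s^k)$ is (C2), and the block $(s,s^j)$ is (C2) with $j,k$ exchanged. The block $(s,(s^j)^k)$ is (C3). All other blocks vanish. ∎

We write $|M|$ for the Hilbert–Schmidt norm.

**Lemma 5.** Let $b$ be a real $L^2_{\rm loc}$ one-form and $M\in H^1_{\rm loc}$ a matrix function. If $|M|$ is a nonzero constant and $i\,dM=bM$, then $db=0$.

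*Proof.* We have $|M|^2b=i\operatorname{tr}(M^*dM)$. Approximating $M$ in $H^1_{\rm loc}$ by smooth functions gives
$$|M|^2db=i\operatorname{tr}(dM^*\wedge dM)=i|M|^2\,b\wedge b=0.\qquad∎$$

A gauge transformation must commute with every $\alpha_k^\mu$. Hence it equals $\sum_su_sP_s$ with $|u_s|=1$. By Lemma 5 the form $i\bar u_sdu_s$ is closed. Since $\Omega$ is simply connected, $u_s=e^{i\theta_s}$ with real $\theta_s\in H^1_{\rm loc}$. Conversely, any such phases define a gauge transformation. With $A^s=\sum_kA^s_k$, it acts by

$$A^s\mapsto A^s-d\theta_s,\qquad M_k^s\mapsto e^{i(\theta_s-\theta_{s^k})}M_k^s. \tag{6}$$

This preserves (C1)–(C3). The product rule needed for (C2) is valid because $M^s_k$ and the phases are absolutely continuous on almost every line in the relevant coordinate direction, and all resulting terms lie in $L^1_{\rm loc}$.

## 3. Separation of variables

If $\Omega=\mathscr S$, call two points of $\mathbb M$ *compatible* when they are spacelike. If $\Omega=\mathbb M^N$, call any two points compatible. Balls in $\mathbb M$ are Euclidean balls.

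**Proposition 6.** A consistent system has the following properties.

(i) $dA^s=\sum_kF_k^s(x_k)$, with closed distributional two-forms $F_k^s$ on $\mathbb M$.

(ii) After a gauge transformation, $A^s=\sum_ka_k^s(x_k)$ with $a^s_k\in L^2_{\rm loc}(\mathbb M)$. One can arrange that $a_k^s=a_k^r$ whenever $F_k^s=F_k^r$, and that $a_k^s=0$ whenever $F_k^s=0$.

(iii) $|M_k^s(x)|=\rho_k^s(x_k)$ for a function $\rho_k^s$ on $\mathbb M$.

(iv) Let $Z_k^s$ be the essential support of $\rho_k^s$, and let $j\ne k$. Then $F_j^s=F_j^{s^k}$ near every point compatible with some point of $Z_k^s$.

Parts (i) and (ii) adapt the gauge argument of [PT] to rough coefficients.

*Proof.* (i) By (C1), $dA^s$ has no components $dx_j^\mu\wedge dx_k^\nu$ with $j\ne k$. Since $d(dA^s)=0$, its components $dx_k^\mu\wedge dx_k^\nu$ are annihilated by $d_j$ for $j\ne k$. Apply (F).

(ii) Let $B_n\subset\mathbb M$ be the ball of radius $n$ about the origin. Choose a test function of the variables $x_j$, $j\ne k$, with integral one, whose support times $\overline{B_n}$ lies in $\Omega$. Averaging $A_k^s$ against it gives an $L^2$ primitive $a_n$ of $F_k^s$ on $B_n$.

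We patch these inductively. On $B_n$ we have $a_{n+1}-a_n=df_n$ with $f_n\in H^1_{\rm loc}$. Subtract $d(\chi_nf_n)$ from $a_{n+1}$, where $\chi_n\in C_c^\infty(B_n)$ equals one on $B_{n-1}$. The resulting forms stabilize on compact sets and give a global primitive.

Choose one such primitive for each distinct form $F^s_k$, and choose zero for the zero form. Then $A^s-\sum_ka_k^s(x_k)$ is closed, so it equals $d\theta_s$ with $\theta_s\in H^1_{\rm loc}$. Apply (6). For $C^r$ potentials this construction gives $a^s_k\in C^r$ and $\theta_s\in C^{r+1}$.

(iii) The coefficient in (C2) is real. So $|M_k^s|$ is locally constant along almost every line in each direction $x_j^\mu$, $j\ne k$. Apply (F).

(iv) Work in the gauge (ii) and put $b=a_j^s-a_j^{s^k}$. Let $B$ be a small ball about the given point. The points compatible with all of $\overline B$ at which $\rho_k^s>0$ form a set of positive measure. By Fubini's theorem we can fix all variables except $x_j\in B$ so that, on this slice, $|M_k^s|$ is a nonzero constant and $i\,dM_k^s=bM_k^s$. Then $M_k^s\in H^1(B)$, and Lemma 5 gives $db=0$ on $B$. ∎

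Note that $F_k^s$, $\rho_k^s$ and $Z_k^s$ are gauge invariant. Consider two conditions, each required of every nonempty $Z_k^s$:

**(H1)** Every point of $\mathbb M$ is compatible with some point of $Z_k^s$.

**(H2)** For every closed ball, some point of $Z_k^s$ is compatible with the whole ball.

**Proposition 7.** A consistent system satisfying (H1) is non-interacting. A consistent system satisfying (H2) is gauge equivalent to a normal form.

*Proof.* Use the gauge of Proposition 6(ii), and put $I(s)=\{k:Z_k^s\ne\emptyset\}$. Under (H1), Proposition 6 gives

$$a_j^s=a_j^{s^k}\qquad(k\in I(s),\ j\ne k). \tag{7}$$

By (C2) and (F), each $M_k^s$ depends only on $x_k$. This proves the first claim.

Now assume (H2), which implies (H1). Take norms in (C3) at $s$ and at $s^j$, using $\rho_j^{s^j}=\rho_j^s$:
$$\rho_j^s\rho_k^{s^j}=\rho_j^{s^k}\rho_k^s,\qquad \rho_j^s\rho_k^s=\rho_j^{s^k}\rho_k^{s^j}.$$
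Adding these gives, for almost all compatible pairs,
$$(\rho_j^s-\rho_j^{s^k})(x_j)\,(\rho_k^s+\rho_k^{s^j})(x_k)=0.$$
If $k\in I(s)$, then (H2) implies $\rho_j^s=\rho_j^{s^k}$ for all $j\ne k$. Hence $I(s^k)=I(s)$.

Join $s$ to $s^k$ whenever $k\in I(s)$. The set $I(s)$ is constant on each connected component $C$ of this graph. So $C$ is a face with $I(C)=I(s)$, and these faces partition $Q$.

Fix $C$. By (7), for $s\in C$ the form $a_k^s$ depends on $s$ only through $s_k$. It remains to arrange the same for $M_k^s$.

Let $s\in C$ and let $j,k\in I(C)$ be distinct. For a ball $B$, use (H2) and Fubini's theorem to fix $x_k$ such that $M_k^s(x_k)\ne0$ and (C3) holds for almost all $x_j\in B$. Applying a linear functional to the second factor gives $M_j^{s^k}=\lambda_BM_j^s$ on $B$, with constant $\lambda_B$. Once $B$ is large enough that $M^s_j$ does not vanish almost everywhere on it, $\lambda_B$ is unique and has modulus one. Thus a single constant works on all of $\mathbb M$.

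Consequently there are nonzero matrix functions $\mu_k^+(x_k)$ and $\mu_k^-=(\mu_k^+)^*$, for $k\in I(C)$, such that
$$M_k^s=u(s,s^k)\mu_k^{s_k},\qquad |u(s,s^k)|=1,\qquad u(s^k,s)=\overline{u(s,s^k)},$$
with constant coefficients $u$. By (C3) and (H2), the product of $u$ around every square of $C$ is one. Squares generate all closed edge paths in a cube, so $u(s,r)=e^{-i(\theta_s-\theta_r)}$ for constants $\theta_s$. This constant gauge transformation makes $M_k^s=\mu_k^{s_k}$ on $C$. Doing this on every face gives (2). ∎

## 4. Proofs of Theorems 1(a), 1(d) and 2

**Theorems 1(a) and 2(a).** On $\mathbb M^N$, condition (H2) always holds, so Proposition 7 applies. Conversely, normal forms are consistent, and gauge transformations preserve consistency.

**Theorem 2(b).** For real analytic potentials, each $Z_k^s$ is empty or all of $\mathbb M$. Suppose instead that the system is invariant under translation by a spacelike vector $v$, and let $p\in Z_k^s$. Then $p+nv\in Z_k^s$, and this point is spacelike to any given closed ball for large $n$. In both cases (H2) holds.

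**Theorem 2(c).** The matrix $M_k^s-m_k1$ is a block of $V_k$, so $M_k^s\ne0$ wherever $\|V_k\|<m_k$. Hence $Z_k^s=\mathbb M$ for all $k$ and $s$. Condition (H2) holds, and the partition consists of the single face $Q$.

**Theorem 1(d), translations.** Let the group be $\mathbb Rv$. The spacelike case was treated above. A nonempty $Z_k^s$ has positive measure and is a union of lines $p+\mathbb Rv$. Fix $y\in\mathbb M$. If $v$ is timelike, every such line not passing through $y$ contains a point spacelike to $y$. If $v$ is null, this is true of every such line with $(p-y)\cdot v\ne0$. The exceptional points $p$ form a null set. So (H1) holds.

**Theorem 1(d), Lorentz group.** The spinor matrices commute with $\gamma^5$. The first term of (3) contributes $\sum_sA^s_{k\mu}\gamma_k^\mu P_s$ to $\beta_kW_k$. Invariance under $g$ therefore implies $g^*A^s=A^s$, and hence $g^*F_k^s=F_k^s$.

A closed Lorentz invariant distributional two-form $F$ on $\mathbb M$ vanishes. To see this, mollify it with a rotation invariant kernel. At each time the magnetic part is then a smooth, radial, divergence-free field, so it is zero by Gauss's theorem. Thus $F(e_1,e_2)=0$. By invariance $F(\Lambda e_1,\Lambda e_2)=0$ for all Lorentz transformations $\Lambda$, and the bivectors $\Lambda e_1\wedge\Lambda e_2$ span all bivectors.

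Hence $A^s=0$ in the gauge of Proposition 6(ii). Now (C2) and (F) show that $M_k^s$ depends only on $x_k$.

**Theorem 2(d).** By the preceding argument $A^s=d\theta_s$. For each Poincaré transformation $g$, the function $\theta_s\circ g-\theta_s$ is constant. These constants define a homomorphism from the connected Poincaré group to $\mathbb R$. It is zero, because that group equals its commutator subgroup. So the $\theta_s$ are invariant, and the transformed system, in which $A^s=0$, is still invariant.

Condition (H2) holds, and the remaining gauge transformation in Proposition 7 is constant. Translation invariance makes each $\mu_k^+$ constant. Rotation invariance makes it commute with $SU(2)$. Hence $\mu_k^+=m_k^Ce^{i\delta_k}1$ with $m_k^C>0$. The constant phases $\theta_s=-\frac12\sum_{k\in I(C)}s_k\delta_k$, for $s\in C$, remove the $\delta_k$.

Conversely, each listed system is a normal form, and $\beta_kW_k=\sum_Cm_k^CP_C$ commutes with $S^{\otimes N}$. Gauge transformations with invariant phases preserve invariance. ∎

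## 5. Two and three particles: proof of Theorem 1(b)

Write $p'$ for the set of points spacelike to $p$. Write $p\preceq q$ if $q^0-p^0\ge|\mathbf q-\mathbf p|$. The geometric reason for the threshold between $N=3$ and $N=4$ is that four light cones cannot enclose a region spacelike to all their vertices.

**Lemma 8.** Given at most four spacelike vectors $q_i$, there are a unit vector $\mathbf n\in\mathbb R^3$ and a 1-Lipschitz function $h$ with $h(0)=0$ such that $(h(\tau),\tau\mathbf n)\in\bigcap_iq_i'$ for all $\tau\ge0$.

*Proof.* We may assume the $q_i$ are distinct. Put $u_i^\pm(\tau)=q_i^0\pm|\tau\mathbf n-\mathbf q_i|$, so that $u_i^-(0)<0<u_i^+(0)$. It suffices to choose $\mathbf n$ with $u_j^-<u_i^+$ on $[0,\infty)$ for all $i,j$. We then take for $h$ the fixed convex combination of $\max_ju_j^-$ and $\min_iu_i^+$ that vanishes at zero.

If $u_i^+(\tau)\le u_j^-(\tau)$, then $q_i\preceq q_j$ by the triangle inequality. The inequality persists if we replace $q_i$ by a minimal element below it and $q_j$ by a maximal element above it. So only such pairs need to be considered.

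If no two distinct vectors are comparable, choose $\mathbf n$ parallel to none of the $\mathbf q_i$.

Otherwise put $\epsilon_i=1$ if $q_i$ is minimal but not maximal, $\epsilon_i=-1$ if it is maximal but not minimal, and $\epsilon_i=0$ in the other cases. The inequalities
$$-\mathbf n\cdot\mathbf q_i/|\mathbf q_i|\ge\epsilon_i\kappa$$
have a nonzero solution $(\kappa,\mathbf n)\in\mathbb R^4$: impose equality in all but one, and then choose the sign. Both values $\pm1$ occur among the $\epsilon_i$, so $\mathbf n\ne0$, and we normalize it.

If $q_i\preceq q_j$ with $q_i$ minimal and $q_j$ maximal, then $\epsilon_i+\epsilon_j=0$. The convex function $u_i^+-u_j^-$ is thus positive at zero and has nonnegative derivative there. It stays positive. ∎

It follows that *an intersection of at most four sets $p'$ is connected*. From any of its points, follow the translated curve of Lemma 8 to a large spatial distance. Then move parallel to the time axis to $t=0$; this is possible because each $p'$ meets such a line in an interval. The exterior of a large ball in $\{t=0\}$ is connected and lies in the intersection. Also, any finite intersection of sets $p'$ is nonempty.

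**Lemma 9.** Let $O_1,\dots,O_4\subset\mathbb M$ be open, possibly empty, and put $D_i=\bigcup_{p\in O_i}p'$. Let $b_i$ be real $C^1$ one-forms on $\mathbb M$ with $\sum_ib_i=0$ and $db_i=0$ on $D_i$. Then there are locally Lipschitz functions $g_i$ on $\mathbb M$ with $\sum_ig_i=0$ and $dg_i=b_i$ on $D_i$.

*Proof.* **Step 1: primitives.** If $O_i\neq\emptyset$, fix $p_0\in O_i$. Each $p'$ with $p\in O_i$ is simply connected, so $b_i$ has a primitive there. Normalize it to agree with the primitive on $p_0'$ over the connected set $p'\cap p_0'$. Double intersections are connected and triple intersections are nonempty, so these primitives fit together. They give $\phi_i$ on $D_i$ with $d\phi_i=b_i$.

If all $D_i$ are nonempty, then $\bigcap_iD_i$ is a union of pairwise intersecting connected sets, so it is connected. We then normalize so that $\sum_i\phi_i=0$ on it.

**Step 2: common paths.** Fix $y\in\mathbb M$ and choose *reference points* in each $O_i$ as follows. If $y\in D_i$, choose one point of $O_i$ spacelike to $y$. Otherwise every point of the open set $O_i$ is timelike to $y$. In that case choose one in the past of $y$ and one in its future, whenever such points exist.

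Take a ball $B$ about $y$ so small that these spacelike and timelike relations hold throughout $B$. Take $R$ so large that $B+(0,R\mathbf n)$ is spacelike to $y$ and to all reference points, for every unit vector $\mathbf n$.

*Claim.* Given at most four pairs $(z,i)$ with $z\in B\cap D_i$, there is a path $c$ of length at most $3R$ from $0$ to a point $e=(0,R\mathbf n)$ such that $z+c\subset D_i$ for every pair.

For each pair choose $p\in O_i$ spacelike to $z$, using the reference point if $y\in D_i$. Apply Lemma 8 to the vectors $p-z$. Let $c$ follow the resulting curve up to $\tau=R$ and then go straight to $e$. The first part of $z+c$ lies in $p'$. If $y\in D_i$, so does the second part, since both its ends do.

Otherwise, by time symmetry, suppose $p$ lies in the past of $y$. Let $p_-$ be the past reference point of $O_i$. A point of the second part is $w=z+(r,R\mathbf n)$, with $r$ between $0$ and $h(R)$.

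- If $r\le0$, then $w$ is spacelike to $p_-$. Indeed, $p_-\preceq w$ would give $p_-\preceq z+e$. And $w\preceq p_-$ would make $z-w$ timelike, although $|r|\le R$.
- If $r>0$, then $w$ is spacelike to $p$. Indeed, $p\preceq w$ would give $p\preceq z+(h(R),R\mathbf n)$. And $w\preceq p$ would give $z+e\preceq y$.

This proves the claim.

**Step 3: estimates.** For such a path and each nonempty $D_i$, define
$$\Phi_i(w)=\phi_i(w+e)-\int_{w+c}b_i,\qquad w\in B.$$
The convex set $B+e$ lies in $D_i$, and the $b_i$ are bounded in $C^1$ on the $3R$-neighbourhood of $B$. So the $\Phi_i$ have a Lipschitz constant $\ell$ that does not depend on the chosen pairs. Moreover $\Phi_i(z)=\phi_i(z)$ for each chosen pair, and $\sum_i\Phi_i=0$ if all $D_i$ are nonempty. Hence, for $z_i,\tilde z_i\in B\cap D_i$ and $w\in B$,

$$|\phi_i(z_i)-\phi_i(\tilde z_i)|\le\ell|z_i-\tilde z_i|,\qquad \Big|\sum_{i=1}^4\phi_i(z_i)\Big|\le\ell\sum_{i=1}^4|z_i-w|. \tag{8}$$

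**Step 4: extension.** If $B\cap D_i\ne\emptyset$, define the McShane extensions [M]
$$g_i^+(w)=\inf_{z\in B\cap D_i}\big(\phi_i(z)+\ell|w-z|\big),\qquad g_i^-(w)=\sup_{z\in B\cap D_i}\big(\phi_i(z)-\ell|w-z|\big).$$
They are Lipschitz, satisfy $g_i^-\le g_i^+$, and equal $\phi_i$ on $B\cap D_i$.

If some $B\cap D_i$ is empty, use any Lipschitz extensions for the other three indices, and define $g_i$ by requiring the sum to vanish.

Otherwise (8) gives $\sum_ig_i^-\le0\le\sum_ig_i^+$ on $B$. Put $G=-\sum_ig_i^-$ and $\Delta_i=\sum_{l\le i}(g_l^+-g_l^-)$, with $\Delta_0=0$. Set
$$g_i=g_i^-+\min(G,\Delta_i)-\min(G,\Delta_{i-1}).$$
Then $g_i^-\le g_i\le g_i^+$ and $\sum_ig_i=0$.

Thus near every point there are Lipschitz extensions of the $\phi_i$ with sum zero. A smooth partition of unity combines them into global ones. ∎

**Proof of Theorem 1(b).** Use the gauge of Proposition 6(ii). The forms $a_j^s$ are $C^1$ and the functions $\rho_k^s$ are continuous.

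Let $N=3$. Fix $j$ and the value of the $j$-th sign. The four corresponding vertices form a cycle $s(0),\dots,s(4)=s(0)$. Let $k_i\ne j$ be the direction of the edge from $s(i-1)$ to $s(i)$. By Proposition 6(iv), Lemma 9 applies to
$$b_i=a_j^{s(i)}-a_j^{s(i-1)},\qquad O_i=\{\rho_{k_i}^{s(i)}>0\}.$$
Put $\vartheta_j^{s(i)}=g_1+\dots+g_i$. This is well defined around the cycle because $\sum_i g_i=0$.

For $N=2$ there is a single edge in place of the cycle. Apply Lemma 9 with $b_2=-b_1$, $b_3=b_4=0$ and $O_2=O_3=O_4=\emptyset$, and put $\vartheta_j^{s(0)}=0$, $\vartheta_j^{s(1)}=g_1$.

Do this for every $j$ and both signs, and apply the gauge transformation $\theta_s=\sum_j\vartheta_j^s(x_j)$. The new $A_j^s$ still depends only on $x_j$. If $x\in\mathscr S$ and $M^{s(i)}_{k_i}(x)\ne0$, then $x_j\in D_i$, where $b_i-dg_i=0$. So the right side of (C2) now vanishes. By (F), every $M_k^s$ depends only on $x_k$. ∎

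## 6. An interacting system: proof of Theorem 1(c)

**Eight cones enclosing a region.** Choose points $p_1,\dots,p_8$, with indices read modulo 8, as follows. For odd $i$ let $p_i=(-T,\pm\mathbf e_3)$, using both signs. For even $i$ let $p_i$ run through $(T,\pm\mathbf e_1)$ and $(T,\pm\mathbf e_2)$.

For $T=1$, consecutive points are timelike separated. The $p_i$ are then null vectors whose nonnegative combinations fill $\mathbb M$. Hence, for some $\kappa>0$,
$$\max_i\,(y-p_i)\cdot(y-p_i)\ge\kappa|y|-|y|^2 .$$
So every point of a small Euclidean sphere about $0$ is timelike to some $p_i$. By compactness, this property and the timelike separation of consecutive points persist for some $T<1$. Fix such a $T$. The origin is now spacelike to every $p_i$.

Choose a real $f\in C_c^\infty(\mathbb M)$ that equals one near $0$, with $df$ supported in a thin shell about that sphere. A partition of unity gives $df=b_1+\dots+b_8$, where $b_i$ is a smooth one-form whose support is compact and timelike to $p_i$.

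Choose real bump functions $h_i$ with $h_i(p_i)=1$. Take their supports so small that $\operatorname{supp}h_i$ is timelike to $\operatorname{supp}b_i$ and to $\operatorname{supp}h_{i\pm1}$.

**The system.** Let $s(0),\dots,s(8)=s(0)$ be a cycle along edges through all vertices of $\{\pm1\}^3$. Let $k_i\in\{1,2,3\}$ be the direction of its $i$-th edge. We define coefficients in (3) that depend only on the first three signs:
$$A^{s(i)}=(b_1+\dots+b_i)(x_4)\qquad(0\le i\le7),$$
$$M_{k_i}^{s(i)}=h_i(x_{k_i})\,1\quad(1\le i\le7),\qquad M_{k_8}^{s(8)}=h_8(x_{k_8})e^{if(x_4)}\,1 .$$
The reversed edges carry the adjoint matrices, and all other $M_k^s$ are zero. The potentials $V_k=W_k-m_k\beta_k$ are smooth, bounded and Hermitian.

**Consistency.** Equation (C1) is clear. Equation (C2) is nontrivial only for $j=4$ and edges of the cycle. There it follows from
$$A^{s(i)}-A^{s(i-1)}=(b_i-\delta_{i8}\,df)(x_4)$$
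and the fact that $b_i(x_4)h_i(x_{k_i})=0$ on $\mathscr S$.

Each side of (C3) is a product over two edges with a common vertex. It is zero unless these are consecutive edges of the cycle. In that case it contains the factor $h_i(x_{k_i})h_{i+1}(x_{k_{i+1}})$, which vanishes on $\mathscr S$.

**Interaction.** Suppose that phases $\theta_s$ make each $\widetilde V_k$ depend only on $x_k$. Then $d_4\theta_s=A_4^s-\widetilde A_4^s$ depends only on $x_4$ and is a closed form on $\mathbb M$. Fix all signs after the third, and write $d_4\theta_{s(i)}=d\vartheta_i(x_4)$, with $\vartheta_8=\vartheta_0$.

Since $d_4\widetilde M_{k_i}^{s(i)}=0$ and $h_i(p_i)\ne0$, equation (C2) gives $\widetilde A_4^{s(i)}=\widetilde A_4^{s(i-1)}$ on $p_i'$. Also $b_i=0$ on $p_i'$. Thus
$$\vartheta_i-\vartheta_{i-1}+\delta_{i8}f$$
is almost everywhere constant on the connected set $p_i'$. Summing over $i$ shows that $f$ is constant on $\bigcap_ip_i'$. But this open set contains the origin, where $f=1$, and distant points, where $f=0$. This is a contradiction. ∎

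## 7. Proof of Theorem 3

Write $t=(t_1,\dots,t_N)$. Inner products and norms refer to $L^2(\mathbb R^{3N})$ unless indicated otherwise.

### Part (b)

Let $\varphi_n$ be an orthonormal basis. For a compactly supported $u\in L^2(\mathbb M^N)$, put $u_n(t)=\langle\mathcal U(t)\varphi_n,u(t,\cdot)\rangle$.

Let $u$ be a test function. Testing the equation for $\mathcal U\varphi_n$ against $\chi(t)u$, with $\chi$ smooth, gives $(L_ku)_n=i\partial_{t_k}u_n$. In particular $u_n\in H^1(\mathbb R^N)$. By Parseval's identity, for test functions $u,v$,
$$\int\langle L_ju,L_kv\rangle\,dt=\sum_n\int\overline{\partial_{t_j}u_n}\;\partial_{t_k}v_n\,dt .$$
Each summand is symmetric in $j$ and $k$, by Plancherel's theorem. This symmetry is the consistency condition.

### Part (a)

Fix $j\ne k$ and a configuration $(t,\mathbf x)\in\Omega$. Since $\alpha^0=1$, the operator (4) contains no time derivatives. Let $\mathcal C$ be this spatial operator at the times $t$. Its first-order coefficients are $C^1$ and its zeroth-order coefficient is continuous. It annihilates every $C^2$ solution $\psi$. Therefore

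$$\langle\mathcal C^*b,\psi(t,\cdot)\rangle=0 \tag{9}$$

for all test functions $b$ supported in a small ball $B$ about $\mathbf x$. It suffices to show that $\mathcal C^*b=0$ for all such $b$.

Let $T(\tau)$ be a piecewise linear path from $t$ to $0$ in $\mathbb R^N$. The restriction $\psi(T(\tau),\mathbf y)$ of a solution is annihilated by
$$\mathcal P=i\partial_\tau+\sum_l\dot T_l\,(i\boldsymbol\alpha_l\cdot\nabla_l-W_l).$$

**Cases 1 and 2.** Take $T(\tau)=(1-\tau)t$ for $0\le\tau\le1$, and let $r$ be the radius of $B$. In case 2 we may assume $t_1=0$, by invariance. In both cases, for small $r$ the compact set
$$K=\{(T(\tau),\mathbf y):\ 0\le\tau\le1,\ |\mathbf y_l-\mathbf x_l|\le r+\tau|t_l|\text{ for all }l\}$$
lies in $\Omega$. In case 2 this follows from $|\mathbf x_2-\mathbf x_1|-\tau|t_2|>(1-\tau)|t_2|$.

Cut off the $W_l$ outside a neighbourhood of $K$. Solve $\mathcal Pu=0$, $u(0)=\mathcal C^*b$, by the Dyson series about the free massless evolution. That evolution propagates particle $l$ with speed at most $|t_l|$, so every term of the series is supported in $K$.

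The norm $\|u(\tau)\|$ is constant. So is $\langle u(\tau),\psi(T(\tau),\cdot)\rangle$ for every solution $\psi$. By (9) and solvability, $u(1)$ is orthogonal to every admissible initial value. Hence $u(1)=0$, and $\mathcal C^*b=0$.

**Case 3.** Now the backward domain of dependence may contain collisions. We avoid them by using wave packets.

*The path.* First follow the path $(\min(t_l,\eta))_l$ as $\eta$ decreases from $\max_lt_l$ to $\min_lt_l$. Then move all times together to zero. On each linear piece, the times in some set $J$ move together at unit speed and the others are fixed.

Choose a unit vector $\mathbf n$ such that the lines $\mathbf x_l+\mathbb R\mathbf n$ are pairwise disjoint. Let $K_0$ be the compact set of all $(T(\tau),\mathbf y)$ with
$$\mathbf y_l=\mathbf x_l+r_l\mathbf n,\qquad |r_l|\le\int_0^\tau|\dot T_l| .$$
Then $K_0\subset\mathscr S$. Two particles that have not started to move are still spacelike. Two that have started have equal times and lie on disjoint lines. If particle $m$ has moved to time $\eta$ and particle $l$ has not moved, then
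$$|\mathbf y_m-\mathbf x_l|\ge|\mathbf x_m-\mathbf x_l|-(t_m-\eta)>\eta-t_l\ge0 .$$
Choose $B$ so small that the spatial thickening $K=K_0+(\overline B-\mathbf x)$ lies in $\mathscr S$.

*Wave packets.* Put $\xi_l=2^l\mathbf n$. We claim that for $c\in C_c^\infty(B)$, $R\in\mathbb N$ and $\lambda\ge1$ there is a continuous, piecewise smooth $u_\lambda$, supported in $K$, with

$$u_\lambda(0,\mathbf y)=e^{i\lambda\xi\cdot\mathbf y}c(\mathbf y),\qquad \sup|\mathcal Pu_\lambda|=O(\lambda^{-R}). \tag{10}$$

Moreover, its final value $\varphi_\lambda$ satisfies $\|\varphi_\lambda\|_{C^n}=O(\lambda^n)$ for every $n$.

This is Lax's construction [L], which we recall. On one piece, started at $\tau=0$, put $v=\dot T$ and $\Gamma=\sum_{l\in J}v_l\boldsymbol\alpha_l\cdot\xi_l$. For $\epsilon\in\{\pm1\}^J$, the matrix $\Gamma$ has the distinct eigenvalues and the spectral projections
$$\omega_\epsilon=\sum_{l\in J}v_l\epsilon_l2^l,\qquad \Pi_\epsilon=\prod_{l\in J}\tfrac12(1+\epsilon_l\boldsymbol\alpha_l\cdot\mathbf n).$$
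Set
$$u_\lambda=\sum_\epsilon e^{i\lambda(\xi\cdot\mathbf y-\omega_\epsilon\tau)}\sum_{q=0}^R\lambda^{-q}c_{\epsilon,q},$$
where $c_{\epsilon,-1}=0$ and
$$(\omega_\epsilon-\Gamma)c_{\epsilon,q}=-\mathcal Pc_{\epsilon,q-1},\qquad \Pi_\epsilon\mathcal Pc_{\epsilon,q}=0 .$$
The first equation determines $(1-\Pi_\epsilon)c_{\epsilon,q}$. For $l\in J$ we have $\Pi_\epsilon\boldsymbol\alpha_l\Pi_\epsilon=\epsilon_l\mathbf n\Pi_\epsilon$. So the second equation is a linear ODE for $\Pi_\epsilon c_{\epsilon,q}$ along the lines $\dot{\mathbf y}_l=v_l\epsilon_l\mathbf n$. Choose its initial values so that $\sum_\epsilon c_{\epsilon,q}=\delta_{q0}c$ at $\tau=0$. The amplitudes are smooth, their supports move along these lines, and the remainder is $O(\lambda^{-R})$.

At the end of the piece, $u_\lambda$ is $e^{i\lambda\xi\cdot\mathbf y}$ times a finite combination of fixed test functions, with coefficients bounded in $\lambda$. Repeating the construction on each piece proves the claim.

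*A polynomial bound.* Let $Y$ be the Fréchet space of smooth initial data supported in $K\cap\{t=0\}$. Let $X$ be the space of $C^2(\mathscr S)$ solutions with initial value in $Y$, equipped with the seminorms of both $C^2(\mathscr S)$ and $Y$. Then $X$ is a Fréchet space, and restriction $X\to Y$ is onto by solvability. By the open mapping theorem there are $n$ and $C_0$ such that every $\varphi\in Y$ has a solution with
$$\sup_K|\psi|\le C_0\|\varphi\|_{C^n}.$$
Take $R=n+1$, and let $\psi_\lambda$ be such a solution for $\varphi_\lambda$. Since the $W_l$ are Hermitian, along the path we have

$$\Big|\frac d{d\tau}\langle u_\lambda,\psi_\lambda\rangle\Big|=|\langle\mathcal Pu_\lambda,\psi_\lambda\rangle|,\qquad \Big|\frac d{d\tau}\|u_\lambda\|\Big|\le\|\mathcal Pu_\lambda\|. \tag{11}$$

Both right sides are $O(\lambda^{-1})$. At the end of the path, $\langle u_\lambda,\psi_\lambda\rangle=\|\varphi_\lambda\|^2$. Therefore

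$$\langle e^{i\lambda\xi\cdot\mathbf y}c,\psi_\lambda(t,\cdot)\rangle=\|c\|^2+O(\lambda^{-1}). \tag{12}$$

The construction of $u_\lambda$ is linear in $c$. So (12) holds uniformly for $c$ in a bounded subset of a finite-dimensional space.

*Conclusion.* Write $\mathcal C^*(e^{i\lambda\xi\cdot\mathbf y}b)=e^{i\lambda\xi\cdot\mathbf y}(\lambda b_1+b_0)$, where $b_0=\mathcal C^*b$. Suppose $b_0\ne0$. For large $\lambda$, apply (12) to
$$c_\lambda=\frac{\lambda b_1+b_0}{\|\lambda b_1+b_0\|}.$$
The left side of (12) vanishes by (9), while the right side tends to one. This contradiction shows that $\mathcal C^*b=0$.

**Case 4.** Use the same path and the same $K$, and suppose $b_0\ne0$. The functions $c_\lambda$ are now only continuous, but they converge in $L^2$ to a unit vector.

Given $0<\delta<1$, choose $c\in C_c^\infty(B)$ of norm one within $\delta$ of that limit. Choose smooth Hermitian potentials within $\delta$ of the $V_l$ on $K$. Construct $u_\lambda$ as in (10) for these potentials, with $R=1$. For the original operator $\mathcal P$ this gives $\|\mathcal Pu_\lambda\|\le N\delta+o(1)$ as $\lambda\to\infty$. Also $\|\varphi_\lambda\|\to1$.

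Let $\psi_\lambda$ be a solution with initial value $\varphi_\lambda$ that obeys the assumed $L^2$ bound. Equations (9) and (11) then give $1\le C_1\delta+o(1)$, where $C_1$ depends only on $N$, $C_K$ and the path. For small $\delta$ this is a contradiction. ∎
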